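\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\mc{\mathscr}
\newcommand\wt{\widetilde}
\newcommand\Sn{\mathfrak S}
\newcommand\An{\mathfrak A}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\begin{document}
\title{Enumeration of Automorphism Groups of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The terms of the molecular decomposition of the species of graphs are indexed by
the permutation groups that occur as automorphism groups of graphs. We show that
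there are $n^{5n/4+o(n)}$ such groups of degree $n$, and that they fall into
$n^{n/4+o(n)}$ conjugacy classes. The same holds for point-determining graphs,
for bi-point-determining graphs, and for edge-colored digraphs. In the last case
we find the exponent for every list of orbit sizes. It follows that the numbers
of graphs with each given group can be computed in time polynomial in the length
of the answer.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The \emph{automorphism group} of a graph on $[n]=\{1,\dots,n\}$ consists of the
permutations of $[n]$ that preserve adjacency. Sorting graphs according to this
group gives the molecular decomposition of the species of graphs, from which
both the cycle index and the number of asymmetric graphs can be read off.
Gessel and Li~\cite{GL} counted the bi-point-determining graphs, those whose
group contains no transposition, and gave the first few terms of the molecular
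decompositions of this and related species. The general problem of counting the
graphs with a given group is on Harary and Palmer's list of unsolved
problems~\cite[Chapter~10]{HP}. So are the enumeration of asymmetric graphs and
of labeled self-complementary graphs.

Exact formulas for these problems were given by Sheehan~\cite{Sheehan} and
Tazawa~\cite{Tazawa}, and in principle all three are solved by M\"obius
inversion in the lattice of subgroups of $\Sn_n$. But Roney-Dougal and
Tracey~\cite{RT}, proving a conjecture of Pyber, showed that this lattice has
$2^{n^2/16+o(n^2)}$ elements. The true size of the problem is the number of
subgroups that are automorphism groups of graphs, and this is much smaller.

An upper bound $n^{O(n\log n)}$ follows from the fact that $O(\log n)$ elements
of a group suffice to produce its orbits on pairs, an observation that we recall
as being due to Babai. Together with Pyber's method of counting
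subgroups~\cite{Pyber} it gives $n^{O(n)}$, with a constant far from the truth.
The transitive case has been studied more closely. Lansdown~\cite{Lansdown} made
a census of the small cases, and Xia and Zheng~\cite{XZ} showed that there are
$2^{\Theta(n\log n)}$ labeled vertex-transitive graphs. Su and Xia~\cite{SX}
counted partitions of pairs arising from minimally transitive groups in their
proof of the McKay--Praeger conjecture.

We determine the exponent in the general case. The automorphism groups of the
graphs on $[n]$ fall into
\[ n^{n/4+o(n)} \]
conjugacy classes, so this is the number of different terms of degree $n$ in the
molecular decomposition. More generally, let $\ell(x)$ be the number of prime
factors of $x$, counted with multiplicity. Among edge-colored digraphs, the
number of classes of automorphism groups with orbit sizes
$\lambda_1,\lambda_2,\dots$ is
\[ n^{e(\lambda)+o(n)},\qquad\text{where}\quad
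   e(\lambda)=\sum_{\lambda_i>1}\bigl(\ell(\lambda_i)-1\bigr). \]
One consequence is that in almost every automorphism group of a graph, almost all
vertices lie in orbits of size $4$ or $8$. For transitive groups our bound is
only $n^{o(n)}$, and we claim nothing new there. The upper bound uses published
results that rest on the classification of finite simple groups.

In section~\ref{sec-prelim} we fix terminology and prove three lemmas on groups.
In section~\ref{sec-main} we state the two enumerations
(Theorems~\ref{thm-orbits} and~\ref{thm-graphs}) and prove the lower bounds. The
upper bound occupies sections~\ref{sec-blocks}--\ref{sec-large}. We cut the
orbits into blocks of bounded size, show that the small orbits account for the
main term (Lemma~\ref{lem-small}), and show that the large ones contribute only
to the error (Lemmas~\ref{lem-dense} and~\ref{lem-sparse}). In
section~\ref{sec-count} we return to the three problems of Harary and Palmer
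(Theorem~\ref{thm-alg}). The notation is collected in appendix~\ref{app}.

\section{Molecular Species and Orbital Partitions}\label{sec-prelim}

We follow~\cite{BLL} for the theory of species. A subgroup $G$ of $\Sn_n$
determines a \emph{molecular species} $X^n/G$, and two of these are isomorphic
exactly when the subgroups are conjugate. In the \emph{molecular decomposition}
of a species of graphs, the coefficient of $X^n/G$ is the number of unlabeled
graphs in the species whose automorphism group is conjugate to $G$. For example,
the eleven graphs on four vertices give six different terms in the species
$\mc G$ of all graphs:
\[ \mc G_4=2\mc E_4+2X\mc E_3+2\mc E_2^2+2\,\mc E_2\circ\mc E_2
          +2X^2\mc E_2+\mc E_2\circ X^2 . \]
A graph is \emph{point-determining} if no two vertices have the same
neighborhood, and \emph{bi-point-determining} if the same is also true of its
complement.

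\begin{dfn}
The \emph{orbitals} of $G\le\Sn_n$ are its orbits on $[n]\times[n]$. They form
the \emph{orbital partition} of $G$. The group $G$ is \emph{$2$-closed} if it
contains every permutation that maps each orbital to itself.
\end{dfn}

The $2$-closed groups are the automorphism groups of edge-colored digraphs, with
loops allowed, and they include the automorphism groups of graphs. Each orbital
partition belongs to exactly one $2$-closed group. So counting $2$-closed groups
up to conjugacy is the same as counting orbital partitions up to relabeling. The
orbital partition is determined by the algebra $\End_G(\C^n)$, which consists of
the matrices that are constant on each orbital.

Logarithms are to the base $2$. Our first lemma is well known;
see~\cite{BCFLS}.

\begin{lem}\label{lem-gen}
If a finite group $G$ acts on a set of size $y\ge2$, then some subgroup generated
by at most $\lceil6\log y\rceil$ elements has the same orbits as $G$.
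\end{lem}

\begin{proof}
Let $J\le G$, and let $u$ be the number of $J$-orbits that are not $G$-orbits. At
least $u/2$ of them fill at most half of their $G$-orbit. A random $g\in G$ moves
a given point of such a $J$-orbit out of it with probability at least $1/2$. So
for some $g$, at least $u/4$ of the $J$-orbits are merged with others in
$\langle J,g\rangle$, and $u$ falls to at most $7u/8$. Start from $J=1$ and note
that $(7/8)^{6\log y}<1/y$.
\end{proof}

The function $\ell$ enters through the next lemma.

\begin{lem}\label{lem-chain}
Let $K$ be a transitive permutation group on $B$, and let $V_1,V_2,\dots$ be
submodules of $\C^B$. Let $N_0=K$, and let $N_i$ be the kernel of $K$ on
$V_1+\dots+V_i$. Then $N_i\ne N_{i-1}$ for at most $\ell(|B|)$ values of $i$.
\end{lem}

\begin{proof}
If $N_i\neq N_{i-1}$, then $V_i$ is fixed pointwise by $N_i$ but not by
$N_{i-1}$, so $N_i$ has more orbits on $B$ than $N_{i-1}$. The orbits of a normal
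subgroup all have the same size. Hence the numbers of orbits of $N_0,N_1,\dots$
form a chain of divisors of $|B|$.
\end{proof}

For the cohomology of groups we refer to~\cite{Brown}.

\begin{lem}\label{lem-res}
Let $J\le I$ be finite groups, and suppose that every Sylow subgroup of $I$ has
order at most $2^a$. If $A$ is a finite cyclic group with trivial action, then
the kernel of the restriction $H^2(I,A)\to H^2(J,A)$ has order at most
$|I:J|^a$.
\end{lem}

\begin{proof}
Suppose first that $A$ is a $p$-group. Choose Sylow $p$-subgroups $P_0$ of $J$
and $P$ of $I$ with $P_0\le P$. Restriction from $I$ to $P$ is injective, so it
is enough to bound the kernel of restriction from $P$ to $P_0$. Take a chain
$P_0\lhd P_1\lhd\dots\lhd P_t=P$ with all indices $p$, so that $p^t$ is the
$p$-part of $|I:J|$. By the Lyndon--Hochschild--Serre spectral sequence, the
kernel of restriction from $P_{i+1}$ to $P_i$ has order at most
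\[ |H^2(C_p,A)|\cdot|H^1(C_p,\Hom(P_i,A))|\le p\,|P_i|\le2^a . \]
The whole kernel thus has order at most $2^{at}\le(p^t)^a$. For general $A$,
multiply over the primes.
\end{proof}

We shall use the following published results, in which $\An_k$ is the alternating
group.
\begin{enumerate}
\item[(F1)] Every finite group is generated by two conjugate solvable
subgroups~\cite{AG}, and hence by a solvable subgroup and one more element.
\item[(F2)] The group $\Sn_m$ has at most $2^{17m}$ conjugacy classes of maximal
solvable subgroups~\cite{Pyber}, each of order at most
$24^{(m-1)/3}$~\cite{Dixon}.
\item[(F3)] The group $\Sn_k$ has at most $k^{O(\log k)}$ conjugacy classes of
primitive subgroups~\cite{PS}. Those not containing $\An_k$ have order at most
$50k^{\sqrt k}$~\cite{Maroti}.
\item[(F4)] If a finite group can be generated by $d$ elements, then every
generating $d$-tuple of a quotient lifts to a generating $d$-tuple of the
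group~\cite{Gaschutz}.
\item[(F5)] A subdirect product of nonabelian finite simple groups is a direct
product of diagonal subgroups with disjoint supports~\cite{Scott}.
\item[(F6)] Every subgroup of $\Sn_m$ is generated by at most $m$
elements~\cite{Jerrum}.
\end{enumerate}
We also use the facts that the Sylow subgroups of $\Sn_m$ have order at most
$2^m$, and that for $k\ge8$ the group $\An_k$ has automorphism group $\Sn_k$ and
Schur multiplier of order $2$.

Here is the form in which (F5) is usually needed. Suppose that
$M\le\prod_i\Sym(\Lambda_i)$, that each $|\Lambda_i|\ge8$, and that each
projection of $M$ contains the alternating group. Then the sets $\Lambda_i$ can
be grouped into \emph{strips}, and the sets in each strip identified with one
another, with the following property. The derived group $[M,M]$ is the direct
product of one alternating group for each strip, acting in the same way on all
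sets of that strip. Any element of $\prod_i\Sym(\Lambda_i)$ that normalizes
$[M,M]$ also acts in the same way on all sets of a strip.

\section{Automorphism Groups of Graphs}\label{sec-main}

For a partition $\lambda$ of $n$, let $f(\lambda)$ be the number of conjugacy
classes of $2$-closed subgroups of $\Sn_n$ whose orbit sizes are the parts of
$\lambda$.

\begin{thm}\label{thm-orbits}
Uniformly over the partitions $\lambda$ of $n$, we have
\[ \log f(\lambda)=e(\lambda)\log n+o(n\log n). \]
\end{thm}

The upper bound is proved in sections~\ref{sec-blocks}--\ref{sec-large}.

\begin{proof}[Proof of the lower bound]
Fix $s$ and divide $[n]$ into sets whose sizes are the parts of $\lambda$. Call a
set \emph{active} if its size lies between $2$ and $s$. Let $t$ be the number of
active sets and let $e_s$ be their contribution to $e(\lambda)$. Identify an
active set of size $\prod p^{a_p}$ with $\prod\F_p^{a_p}$. There are then $e_s+t$
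coordinates in all.

For each prime $p\le s$ take a vector space $E_p$ over $\F_p$ with
$n/(p\log^2n)<|E_p|\le n/\log^2n$. Assign to each coordinate a linear form on the
appropriate $E_p$, so that the forms on $E_p$ used in any one active set are
independent. There are $n^{e_s+t-o(n)}$ such assignments. Each one makes
$\prod E_p$ act by translations, transitively on every active set. On the other
sets let independent symmetric groups act.

Two coordinates with the same prime receive the same form exactly when the set of
pairs of points on which they take equal values is a union of orbitals. So the
orbital partition determines which forms coincide. As there are at most
$sn/\log^2n$ forms, at most $2^{o(n)}$ assignments give the same orbital
partition. Each of these partitions is a relabeling of at most
$t!\,(s!)^t\le n^{t+o(n)}$ of them. Hence $f(\lambda)\ge n^{e_s-o(n)}$. Finally
$e(\lambda)-e_s\le n\max_{x>s}(\log x)/x$, and $s$ is arbitrary.
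\end{proof}

Since $x\ge2^{\ell(x)}$, we have
\begin{equation}\label{eq-ratio}
\frac{\ell(x)-1}{x}=\frac14\ \text{ for } x=4,8,\qquad
\frac{\ell(x)-1}{x}\le\frac3{16}\ \text{ for all other } x.
\end{equation}
Thus $e(\lambda)\le n/4$. Next we show that simple graphs attain this exponent.

\begin{thm}\label{thm-graphs}
Let $\mc F$ be a species of graphs that contains all connected
bi-point-determining graphs without vertices of degree one. Then the molecular
decomposition of $\mc F$ has $n^{n/4+o(n)}$ different terms of degree $n$, and
exactly $n^{5n/4+o(n)}$ subgroups of $\Sn_n$ are automorphism groups of
$\mc F$-graphs. The same two estimates hold for $2$-closed groups.
\end{thm}

In particular the theorem applies to all graphs, to point-determining graphs, to
bi-point-determining graphs, to graphs without endpoints, and to the connected
graphs of each kind.

\begin{proof}
There are $2^{O(\sqrt n)}$ partitions of $n$, and a subgroup has at most $n!$
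conjugates. So the upper bounds follow from Theorem~\ref{thm-orbits}
and~\eqref{eq-ratio}. For the lower bounds we use the gadget of Cai, F\"urer and
Immerman~\cite{CFI}.

Let $E=\F_2^r$, where $n/(2\log^2n)<2^r\le n/\log^2n$, and let $f_1,\dots,f_q$ be
the nonzero linear forms on $E$. By a \emph{plane} we mean a two-dimensional
space of forms. Let $\mathcal W_0$ be the set of planes that contain one of the
$r$ coordinate forms, so that $|\mathcal W_0|=O(n/\log n)$. Write $n=3q+4t+u$
with $0\le u\le3$. For each set $\mathcal W\supseteq\mathcal W_0$ of $t$ planes
we define a graph on the following vertices:
\begin{itemize}
\item $z_1,\dots,z_q$, which form a clique;
\item $y_1,\dots,y_u$, where $y_i$ is adjacent to $z_1,\dots,z_{i+3}$;
\item $(f_j,a)$ for $1\le j\le q$ and $a\in\F_2$, adjacent to $z_j,\dots,z_q$;
\item $(W,\alpha)$ for $W\in\mathcal W$ and $\alpha\colon W\to\F_2$ linear,
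adjacent to the three vertices $(f,\alpha(f))$ with $0\ne f\in W$.
\end{itemize}

For large $n$, the vertices $(W,\alpha)$ are those of degree $3$, and the
vertices $(f,a)$ are their neighbors. The remaining vertices have distinct
degrees. An automorphism therefore fixes every $y_i$ and $z_i$, and sends $(f,a)$
to $(f,a+h(f))$ for some function $h$; we put $h(0)=0$. It must send $(W,\alpha)$
to $(W,\alpha+h|_W)$, so $h$ is linear on each plane of $\mathcal W$. Linearity
on the planes of $\mathcal W_0$ makes $h$ linear, and so $h(f)=f(v)$ for some
$v\in E$. Conversely every $v\in E$ gives an automorphism. Thus the automorphism
group is $E$. It contains no transposition, and the graph is connected with
minimum degree $3$, so the graph belongs to $\mc F$.

The stabilizers of the points in orbits of size $4$ are the annihilators of the
planes of $\mathcal W$. So at most $|GL(E)|\le2^{r^2}$ sets $\mathcal W$ give the
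same conjugacy class. There are at least $n^2/\log^5n$ planes outside
$\mathcal W_0$, and we choose $n/4-o(n)$ of them. This gives $n^{n/4-o(n)}$
classes.

Distinct nontrivial orbits of $E$ have distinct kernels. So a permutation that
centralizes $E$ preserves each of these orbits and acts on it by a translation.
The normalizer of $E$ in $\Sn_n$ therefore has order at most
$2^{r^2}2^q4^t(q+u)!=2^{O(n)}$, and each class contains $n^{n-o(n)}$ subgroups.
\end{proof}

\begin{cor}
Let $\delta>0$. Among the automorphism groups of graphs on $[n]$, counted either
individually or up to conjugacy, the proportion having more than $\delta n$
vertices in orbits of size other than $4$ and $8$ is at most
$n^{-\delta n/16+o(n)}$.
\end{cor}

\begin{proof}
For these groups $e(\lambda)\le n/4-\delta n/16$ by~\eqref{eq-ratio}. Apply
Theorems~\ref{thm-orbits} and~\ref{thm-graphs}.
\end{proof}

\section{Blocks and Slots}\label{sec-blocks}

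We now begin the proof of the upper bound in Theorem~\ref{thm-orbits}. Fix
$0<\epsilon<1$ and three large integers $c$, $D$ and $s\ge c^4$. They will be
chosen in that order, and $n$ is large compared with all of them. Constants in
$O(\cdot)$ are absolute, while those in $O_*(\cdot)$ may depend on $c$, $D$ and
$s$.

Let $G\le\Sn_n$ have orbit sizes $\lambda$. We shall relabel the points and then
record a list of items that determines the orbital partition. We say that an item
\emph{costs} $x$ if there are at most $2^x$ possibilities for it once the earlier
items are given. If every list has total cost at most $x$, then
$f(\lambda)\le2^x$. Anything determined by the items recorded so far is called
\emph{known}.

By (F1), $G$ is generated by a solvable subgroup and one more element. We apply
Lemma~\ref{lem-gen} to the action of this subgroup on pairs. Without changing the
orbitals, we may then assume that $G$ is generated by $d\le14\log n$ elements,
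all but one of which generate a solvable group.

Call an orbit $\Delta$ \emph{small} if $|\Delta|\le s$, and \emph{large}
otherwise. A small orbit is regarded as a single block. For a large orbit, choose
a maximal chain of systems of imprimitivity, from the singletons to $\{\Delta\}$.
It has two consecutive members whose blocks have sizes $a<c$ and $ak\ge c$. We
call these the \emph{lower} and \emph{upper} blocks. The stabilizer of an upper
block induces a primitive group $Q$ on the $k$ lower blocks inside it. We say
that $\Delta$ has
\begin{itemize}
\item type I if $k\le c^3$;
\item type II if $k>c^3$ and $Q$ does not contain $\An_k$;
\item type III if $k>c^3$ and $Q$ contains $\An_k$.
\end{itemize}
The \emph{blocks} of $\Delta$ are the upper blocks in type I and the lower blocks
in types II and III. They have size at most $c^4$. In type II we have
$\log|Q|\le k/c$ by (F3), since $c$ is large.

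Let $H$ be the group that $G$ induces on the blocks of all the large orbits, and
let $H_\Delta$ be the group it induces on the blocks of $\Delta$. The next lemma
uses the methods of~\cite{Pyber} and~\cite{JP}.

\begin{lem}\label{lem-top}
After a relabeling of the blocks, the group $H$ and the sizes of the blocks cost
$O(n\log n/c)$.
\end{lem}

\begin{proof}
Let $m\le n/c$ be the total number of upper blocks. By (F2), the action of the
$d$ generators on the upper blocks costs at most $17m+2md+m\log n$ after
relabeling. The type and the numbers $a$ and $k$ cost $O(\log n)$ for each of the
at most $m$ large orbits.

For an orbit $\Delta$ of type II, the class of $Q$ costs
$O(\log^2k)\le O(|\Delta|\log n/c)$ by (F3). Label the lower blocks so that
$H_\Delta$ lies in the wreath product of $Q$ with a symmetric group. The action
of each generator on them then costs at most $|\Delta|/c$.

The permutations recorded so far generate a quotient $H'=H/M$. On the lower
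blocks inside an upper block of type III, $M$ induces a normal subgroup of $Q$,
which is trivial or contains $\An_k$. We record which case holds for each orbit.

Suppose it is trivial for $\Delta$. Then the action on the blocks of $\Delta$
factors through $H'$. Up to relabeling, it is determined by the action of the
stabilizer in $H'$ of one upper block on its $k$ lower blocks, and this is
determined by its kernel. The kernel is the centralizer of a chief factor of that
stabilizer, so by the Jordan--H\"older theorem there are at most $\log n!$
possibilities. This costs $O(\log n)$ for each such orbit.

For the remaining orbits of type III we record the strips of $M$, at a cost of
$m\log n$, and label the lower blocks in accordance with them. Then $[M,M]$ is
known. Each generator normalizes $[M,M]$, so it is determined modulo $[M,M]$ by
its image in $H'$ and one sign for each strip. The signs cost at most $dm$, and
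now $H$ is known.
\end{proof}

\begin{lem}\label{lem-sylow}
For each large orbit $\Delta$ there is a normal subgroup $S_\Delta$ of $H_\Delta$
such that the Sylow subgroups of $H_\Delta/S_\Delta$ have order at most
$2^{2|\Delta|/c}$. Either $S_\Delta=1$, or $\Delta$ has type III and $S_\Delta$
is a direct product of copies of $\An_k$. In the latter case the stabilizer of a
block in $S_\Delta$ is obtained by replacing one factor by $\An_{k-1}$.
\end{lem}

\begin{proof}
Let $m\le|\Delta|/c$ be the number of upper blocks of $\Delta$. In type I we have
$H_\Delta\le\Sn_m$. In type II we have $H_\Delta\le Q\wr\Sn_m$, whose Sylow
subgroups have order at most $2^{m(k/c+1)}$. In both cases take $S_\Delta=1$. In
type III let $M$ be the kernel of $H_\Delta$ on the upper blocks and take
$S_\Delta=[M,M]$. The description by strips gives the structure of $S_\Delta$ and
shows that $|M:S_\Delta|\le2^m$, while $H_\Delta/M\le\Sn_m$.
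\end{proof}

Let $F$ be the free group on $x_1,\dots,x_d$. For each possible $H$ we fix in
advance an epimorphism $F\to H$. By (F4) it lifts to an epimorphism $F\to G$, and
from now on we regard $\C^n$ as an $F$-module. The action of $F$ on the set of
blocks is known.

For each orbit $\Delta$ choose a block $B_\Delta$, with stabilizer $U_\Delta$ in
$F$, and a set $T_\Delta$ of left coset representatives for $U_\Delta$ that
contains $1$. These choices are to depend only on $H$. For a small orbit,
$B_\Delta=\Delta$ and $U_\Delta=F$. Label the points of $B_\Delta$ arbitrarily,
and carry the labels to the other blocks of $\Delta$ by the elements of
$T_\Delta$. The action of $F$ on $\Delta$ is then determined by the homomorphism
\[ \rho_\Delta\colon U_\Delta\to\Sym(B_\Delta). \]
We cannot afford to record $\rho_\Delta$, but we do record its image $K_\Delta$,
a transitive group of bounded degree. All the $K_\Delta$ together cost $O_*(n)$.

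\begin{dfn}
A \emph{slot} of $\Delta$ is an isotypic component $V$ of the $K_\Delta$-module
$\C^{B_\Delta}$. It is called small or large according as $\Delta$ is. We write
$K_V$ for the group that $K_\Delta$ induces on $V$, and
$\rho_V\colon U_\Delta\to K_V$ for the resulting epimorphism. We put
$\wt V=\bigoplus_{t\in T_\Delta}tV$.
\end{dfn}

The subspaces $\wt V$ are known, and $\C^n$ is their orthogonal direct sum. Each
$\wt V$ is an $F$-submodule, induced from $V$. If $\rho_V$ is known, then so is
the action of $F$ on $\wt V$. We say that a slot $V$ \emph{contains} an
irreducible representation $\chi$ of $F$ if $\chi$ occurs in $\wt V$.

\begin{lem}\label{lem-rebuild}
Suppose that $\End_F(\wt V)$ is known for every slot $V$. For each irreducible
$\chi$, join two slots $V$ and $V'$ containing $\chi$ if we know an $F$-map
$\wt V\to\wt V'$ that is nonzero on the $\chi$-isotypic part. If the resulting
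graph is connected for every $\chi$, then the orbital partition is known.
\end{lem}

\begin{proof}
Consider the algebra generated by these maps, their adjoints and the algebras
$\End_F(\wt V)$. By Schur's lemma, the $F$-maps between the $\chi$-isotypic parts
of $\wt V$ and $\wt V'$ form a simple bimodule for $\End_F(\wt V')$ and
$\End_F(\wt V)$. So our algebra contains all of them when $V$ and $V'$ are
joined. Composing along paths, we see that it is all of $\End_F(\C^n)$.
\end{proof}

\section{Small Orbits}\label{sec-small}

Two small slots can contain the same representation only if their homomorphisms
$\rho_V$ have the same kernel. Naming a partner for each slot would cost up to
$n\log n$. On the other hand, by Lemma~\ref{lem-chain}, $\ell(|\Delta|)$ of the
homomorphisms $\rho_V$ of an orbit determine the rest, but each of these costs a
large multiple of $\log n$. The proof below combines the two descriptions. It
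follows the generators of $F$ only until a slot has few possible partners left.

\begin{lem}\label{lem-small}
After a reordering of the small orbits, the spaces $\Hom_F(V,V')$, for all small
slots $V$ and $V'$, cost at most
\[ e(\lambda)\log n+\epsilon n\log n+o(n\log n). \]
If the action of $F$ on a submodule $W$ of $\C^n$ later becomes known, then the
spaces $\Hom_F(W,V)$, for all small slots $V$, cost at most a further
$\epsilon n\log n+o(n\log n)$.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the set of kernels of the $\rho_V$ for small slots $V$, so
that $|\mathcal L|\le n$. Let $F_j=\langle x_1,\dots,x_j\rangle$. The
\emph{depth} of $L\in\mathcal L$ is the least $j\ge0$ such that at most
$n^\epsilon$ members $L'$ of $\mathcal L$ satisfy $L'\cap F_j=L\cap F_j$. It is
at most $d$. If $L$ has depth $j$, its \emph{signature} is the pair
$(j,L\cap F_j)$. The depth and signature of a slot are those of its kernel.

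There are few signatures. Each $L\cap F_j$ is the kernel of a homomorphism from
$F_j$ to the fixed finite group $\Sn_{s!}$. Only $O_*(1)$ homomorphisms from
$F_{j-1}$ to this group have a given kernel. Hence $L\cap F_{j-1}$ leaves only
$O_*(1)$ possibilities for $L\cap F_j$. If $L$ has depth $j\ge1$, then
$L\cap F_{j-1}$ is shared by more than $n^\epsilon$ members of $\mathcal L$, so
it takes at most $n^{1-\epsilon}$ values. The number of signatures is therefore
$O_*(dn^{1-\epsilon})$, which is less than $n$. We record a numbered list of
them. Each costs $O_*(d)$, so the list costs $o(n)$.

List the slots of a small orbit $\Delta$ in order of decreasing depth. Call a
slot a \emph{pivot} if it makes the common kernel in $K_\Delta$ of the slots so
far listed strictly smaller. By Lemma~\ref{lem-chain} there are at most
$\ell(|\Delta|)$ pivots, and there is at least one if $|\Delta|>1$. Reorder the
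small orbits of each size so that the numbers of the signatures of their first
pivots are weakly increasing. (This is done before the $K_\Delta$ are recorded.)
A weakly increasing sequence of at most $n$ elements of $[n]$ costs at most $2n$,
so the signatures of all first pivots cost $O_*(n)$.

We record the depth of every small slot, the order of the slots within each
orbit, and the signatures of the remaining pivots. The first two cost
$O_*(n\log\log n)$ and the last costs at most $e(\lambda)\log n$. For a pivot $V$
of depth $j$, the kernel of $\rho_V|_{F_j}$ is now known. So this restriction
itself costs $O_*(1)$, and we record it.

Now let $V$ be a slot of depth $j$ that is not a pivot. Any element of $K_\Delta$
that is trivial on all the preceding pivots is trivial on $V$, and these pivots
have depth at least $j$. So $\rho_V|_{F_j}$ is known. Thus the signature of every
small slot is known.

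Number the kernels having each signature with integers up to $n^\epsilon$, and
record this number for each small slot. The cost is at most $\epsilon n\log n$.
We now know which slots have equal kernels, although we do not know the kernels
themselves. In each class of slots with equal kernels let $V_0$ be the first, and
for every other member $V$ record the isomorphism $K_{V_0}\to K_V$ that carries
$\rho_{V_0}$ to $\rho_V$. This costs $O_*(n)$. It determines $\Hom_F(V,V')$ when
$V$ and $V'$ lie in the same class, and otherwise this space is zero.

Finally, let the action on $W$ be known. For each of its at most $n$ irreducible
constituents $\chi$, record whether $\ker\chi\in\mathcal L$. If so, record the
depth of $\ker\chi$, which determines its signature, and its number among the
kernels with that signature. This identifies the corresponding class of slots.
Record also the isomorphism $F/\ker\chi\to K_{V_0}$ induced by $\rho_{V_0}$. The
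cost is $\epsilon\log n+O_*(\log\log n)$ for each $\chi$, and the spaces
$\Hom_F(W,V)$ are determined.
\end{proof}

\section{Large Orbits}\label{sec-large}

For large orbits $\Delta$ and $\Delta'$, possibly equal, let $R(\Delta,\Delta')$
be the kernel of the action of $F$ on the blocks of $\Delta\cup\Delta'$. This is
a known normal subgroup of $F$.

\begin{dfn}
A slot $V$ of a large orbit $\Delta$ is \emph{dense} if there is a large orbit
$\Delta'$ with $|\Delta'|\le|\Delta|$ such that some irreducible constituent of
$V$, as an $R(\Delta,\Delta')$-module, has at most $|\Delta|/D$ conjugates under
$F$.
\end{dfn}

For a dense slot we can afford to record the homomorphism $\rho_V$ exactly. A
slot that is not dense interacts with only boundedly many blocks of any orbit no
larger than its own, and we can afford to record these interactions.

\begin{lem}\label{lem-dense}
If $V$ is a dense slot of $\Delta$, then $\rho_V$ costs at most
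\[ \Bigl(\frac4c+\frac CD\Bigr)|\Delta|\log n+\log n+O_*(|\Delta|), \]
where $C$ depends only on $c$.
\end{lem}

\begin{proof}
Record $\Delta'$, at a cost of $\log n$. Write $R=R(\Delta,\Delta')$,
$B=B_\Delta$, $b=|B|$, $U=U_\Delta$ and $\rho=\rho_\Delta$. A bar denotes the
quotient by $R$. Let $\theta$ be a constituent as in the definition, let $I$ be
its stabilizer in $F$, and put
\[ L=\ker\theta,\qquad Z=R/L,\qquad J=R\ker\rho . \]
Then $L\lhd I$ and $|F:I|\le|\Delta|/D$. Since $\theta$ factors through
$\rho|_R$, we have $|Z|\le b!$ and $J\le I$. Our aim is to record $L$.

The subgroup $J$ is normal in $U$ of index at most $b!$. The group $\bar U$ has
degree at most $2|\Delta|$, so by (F6) it is generated by $2|\Delta|$ elements.
Hence $J$ costs $O_*(|\Delta|)$. So does $I$, which is a union of some of the at
most $b!\,|\Delta|$ cosets of $J$ in $F$.

Consider the extension
\begin{equation}\label{eq-ext}
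1\to Z\to I/L\to\bar I\to1 .
\end{equation}
By Schreier's formula $I$ is free of rank at most $d|\Delta|/D$. So the
isomorphism type of $Z$ and the outer action $\bar I\to\Out Z$ cost at most
$C'd|\Delta|/D$, with $C'$ depending only on $c$. The center $A$ of $Z$ acts
faithfully by scalars in $\theta$. It is therefore cyclic, and $I$ acts on it
trivially.

The extensions with a given outer action form a principal homogeneous space for
$H^2(\bar I,A)$, compatibly with restriction to
subgroups~\cite[Section~IV.6]{Brown}. Since $R\cap\ker\rho\le L$, the normal
subgroups $Z$ and $L\ker\rho/L$ of $J/L$ meet trivially. Thus over $\bar J$ the
extension~\eqref{eq-ext} is the direct product $Z\times\bar J$. The number of
possibilities for~\eqref{eq-ext} is therefore at most the order of the kernel $N$
of the restriction $H^2(\bar I,A)\to H^2(\bar J,A)$.

To bound $|N|$, regard $\bar F$ as a subgroup of $H_\Delta\times H_{\Delta'}$,
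and let
\[ S=\bar F\cap(S_\Delta\times S_{\Delta'}). \]
By Lemma~\ref{lem-sylow}, the Sylow subgroups of $\bar F/S$ have order at most
$2^{4|\Delta|/c}$. The two projections of $S$ are normal in $S_\Delta$ and
$S_{\Delta'}$. So by (F5), $S$ is a direct product of at most $2|\Delta|$
alternating groups, each of degree greater than $c^3$. Its stabilizer $S_B$ is
either $S$ itself or, in type III only, the maximal subgroup obtained by
replacing one factor $\An_k$ by $\An_{k-1}$.

No simple factor of $S_B$ is a section of $K_\Delta$. Indeed, in type I we have
$K_\Delta\le\Sn_a\wr\Sn_k$ with $a,k\le c^3$, and in the other types $K_\Delta$
has degree less than $c$. As $U/J$ is a quotient of $K_\Delta$, it follows that
$\bar J\cap S=S_B$. Consequently $P=\bar I\cap S$ equals $S_B$ or $S$.

Both $P$ and $S_B$ are perfect, and the Schur multiplier of $P$ has order at most
$2^{2|\Delta|}$. So the classes in $N$ that vanish on $P$ form a subgroup of
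index at most $2^{2|\Delta|}$. Since $H^1(P,A)=0$, these classes are inflated
from $\bar I/P$. Since $H^1(S_B,A)=0$, inflation from
$\bar JP/P\cong\bar J/S_B$ to $\bar J$ is injective, so the classes of $\bar I/P$
in question vanish on $\bar JP/P$. Now $\bar I/P$ embeds in $\bar F/S$, and
$|\bar I:\bar J|\le b!\,n$. Lemma~\ref{lem-res} gives
\[ \log|N|\le\frac{4|\Delta|}{c}\log n+O_*(|\Delta|). \]

Once the extension~\eqref{eq-ext} is known, the homomorphism from $I$ to its
middle term is one of at most $|Z|^{d|\Delta|/D}$ lifts of $I\to\bar I$. We
record it, and its kernel $L$ is then known.

Let $L_0$ be the intersection of the conjugates of $L$ under $U$. By Clifford's
theorem all constituents of $V$ as an $R$-module are conjugate to $\theta$ under
$U$, so $\rho_V$ factors through $U/L_0$. Since $R\cap\ker\rho\le L_0$, we have
$|R:L_0|\le b!$. Hence $U/L_0$ is generated by $O_*(|\Delta|)$ elements, and
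$\rho_V$ costs a further $O_*(|\Delta|)$. Adding the costs and using
$d\le14\log n$ gives the lemma.
\end{proof}

\begin{lem}\label{lem-sparse}
Let $V$ be a slot of a large orbit $\Delta$ that is not dense, and let $\Delta'$
be any orbit with $|\Delta'|\le|\Delta|$. Then $\Hom_F(\wt V,\C^{\Delta'})$ costs
at most
\[ (1+c^4D)\log n+O_*(|\Delta|). \]
Moreover $V$ contains at most $c^{12}D$ different irreducible representations of
$F$.
\end{lem}

\begin{proof}
If $\Delta'$ is small, let $Y=\Delta'$. Otherwise let $R=R(\Delta,\Delta')$, and
let $Y$ be the union of the blocks $B'$ of $\Delta'$ for which $\C^{B'}$ and $V$
have a common irreducible constituent as $R$-modules.

In the second case, each of the at most $c^4$ constituents of $V$ has more than
$|\Delta|/D$ conjugates, and these all occur in the same number of blocks of
$\Delta'$. There are at most $|\Delta'|\le|\Delta|$ pairs consisting of a block
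of $\Delta'$ and an irreducible representation of $R$ occurring in it. So each
constituent occurs in fewer than $D$ blocks, and $Y$ consists of at most $c^4D$
blocks.

In either case $Y$ is invariant under $U_\Delta$, and every $U_\Delta$-map
$\varphi\colon V\to\C^{\Delta'}$ has its image in $\C^Y$. By Frobenius
reciprocity, the $F$-maps $\wt V\to\C^{\Delta'}$ are the extensions
$tv\mapsto t\varphi(v)$, $t\in T_\Delta$, of these maps. So it is enough to
record three things. The orbit $\Delta'$ and the blocks of $Y$ cost at most
$(1+c^4D)\log n$. The image of $U_\Delta$ in $\Sym(B_\Delta)\times\Sym(Y)$ costs
$O_*(1)$. The restriction of each $t\in T_\Delta$ to $Y$ costs $O_*(1)$, because
the action of $t$ on the set of blocks is known.

Taking $\Delta'=\Delta$, we find
$\dim\End_F(\wt V)\le\dim V\cdot|Y|\le c^{12}D$, which proves the last
statement.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-orbits}]
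We first record $H$, the groups $K_\Delta$, and the items in the first part of
Lemma~\ref{lem-small}. There are at most $n/s$ large orbits, each with at most
$c^4$ slots.

Call two large slots \emph{linked} if they contain a common irreducible
representation of $F$. Let $\mathcal D$ be the smallest set of large slots that
includes the dense slots and is closed under linking. Which slots are dense, and
which lie in $\mathcal D$, costs $O_*(n)$. We make $\rho_V$ known for every
$V\in\mathcal D$ in two steps.

First list the dense slots of each large orbit $\Delta$. Apply
Lemma~\ref{lem-dense} only to those that make the common kernel in $K_\Delta$ of
the slots so far listed strictly smaller. By Lemma~\ref{lem-chain} there are at
most $4\log c$ of these, and they determine $\rho_V$ for the other dense slots.
The total cost is at most
\[ 4\log c\,\Bigl(\frac4c+\frac CD+\frac1s\Bigr)n\log n+O_*(n). \]

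Next suppose that $\rho_V$ is known and that a slot $V'$ of $\Delta'$ is linked
to $V$. By Frobenius reciprocity, the irreducible representation of $U_{\Delta'}$
in $V'$ is one of the at most $n$ constituents of the known $U_{\Delta'}$-module
$\wt V$. Naming $V$, $V'$ and this constituent costs $3\log n$ and determines the
kernel of $\rho_{V'}$. After that $\rho_{V'}$ costs $O_*(1)$. In this way we
reach all of $\mathcal D$, at a cost of at most $3c^4(n/s)\log n+O_*(n)$.

The action of $F$ on $W=\bigoplus_{V\in\mathcal D}\wt V$ is now known, and we
apply the second part of Lemma~\ref{lem-small} to $W$. We then know
$\Hom_F(\wt V,\wt V')$ whenever each of $V$ and $V'$ is small or in $\mathcal D$.

For each large slot outside $\mathcal D$, apply Lemma~\ref{lem-sparse} with
$\Delta'=\Delta$, which gives $\End_F(\wt V)$. Now let $\chi$ be an irreducible
representation contained in such a slot. Then no slot of $\mathcal D$ contains
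$\chi$. List the large slots that contain $\chi$ in order of decreasing orbit
size. Apply Lemma~\ref{lem-sparse} to each, taking $\Delta'$ to be the orbit of
the next one. For the last, take $\Delta'$ to be a small orbit in which $\chi$
occurs, if there is one. Over all $\chi$, each slot is used at most $1+c^{12}D$
times. So these applications cost at most
\[ c^4(1+c^{12}D)(1+c^4D)\,\frac ns\log n+O_*(n). \]

The hypotheses of Lemma~\ref{lem-rebuild} now hold, and the orbital partition is
known. Adding the costs, we obtain
\[ \log f(\lambda)\le e(\lambda)\log n+
 \Bigl(2\epsilon+O\Bigl(\frac{\log c}{c}\Bigr)+\frac{C_1}{D}+\frac{C_2}{s}\Bigr)
 n\log n+o(n\log n), \]
where $C_1$ depends only on $c$, and $C_2$ only on $c$ and $D$. No estimate
depends on $\lambda$. Choosing $c$, then $D$, and then $s$ large enough makes the
coefficient of $n\log n$ less than $3\epsilon$. As $\epsilon$ is arbitrary, the
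theorem follows.
\end{proof}

\section{Graphs with a Given Group}\label{sec-count}

The M\"obius inversion that counts graphs with a given group needs only the
partitions of pairs into orbits, and not the subgroups that produce them. This
reduction is standard, and Theorem~\ref{thm-graphs} tells us what it achieves.

\begin{thm}\label{thm-alg}
The following can be computed in time $n^{5n/2+o(n)}$:
\begin{enumerate}
\item[(i)] the terms of degree $n$ in the molecular decompositions of the species
of graphs and of bi-point-determining graphs;
\item[(ii)] the number of asymmetric graphs on $n$ vertices;
\item[(iii)] the number of labeled self-complementary graphs on $n$ vertices.
\end{enumerate}
In \textup{(i)} the time is polynomial in the length of the answer.
\end{thm}

\begin{proof}
Let $n\ge3$. Let $\Pi$ be the set of partitions of the $2$-subsets of $[n]$ into
the orbits of some subgroup of $\Sn_n$, ordered by refinement. Each member is
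determined by an orbital partition, so $|\Pi|\le n^{5n/4+o(n)}$. We can list
$\Pi$ by starting from the discrete partition and repeatedly taking joins with
the orbit partitions of single permutations. For each $\pi\in\Pi$ we find, by
testing all permutations, the group $K_\pi$ that preserves every part of $\pi$,
and the relabelings of $\pi$. All this takes time $|\Pi|\,n!\,n^{O(1)}$.

For a graph $\Gamma$ let $\pi(\Gamma)\in\Pi$ be the partition given by
$\Aut\Gamma$. Then $\Aut\Gamma=K_{\pi(\Gamma)}$. The edge set of $\Gamma$ is a
union of parts of $\pi$ if and only if $\pi(\Gamma)\ge\pi$. So if $a(\pi)$ is the
number of labeled graphs with $\pi(\Gamma)=\pi$, then
\begin{equation}\label{eq-mob}
\sum_{\pi'\ge\pi}a(\pi')=2^{|\pi|}.
\end{equation}
This triangular system can be solved in time $|\Pi|^2n^{O(1)}$. For $a(\pi)>0$,
the coefficient of $X^n/K_\pi$ in the species of graphs is $|K_\pi|/n!$ times the
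sum of $a(\pi')$ over the relabelings $\pi'$ of $\pi$. The bi-point-determining
graphs are given by the terms in which $K_\pi$ contains no transposition, and the
asymmetric graphs by the discrete partition. This proves (i) and (ii). The last
sentence of the theorem follows from Theorem~\ref{thm-graphs}.

For (iii), let $a^*(\pi)$ be the number of pairs $(\Gamma,g)$ such that
$\pi(\Gamma)=\pi$ and $g$ is an isomorphism from $\Gamma$ to its complement.
These numbers satisfy~\eqref{eq-mob} with a different right side, namely the sum
over $g\in\Sn_n$ of the number of unions of parts of $\pi$ that $g$ maps to their
complements. Each summand is the number of solutions of a system of linear
equations over $\F_2$, and is found in polynomial time. A self-complementary
graph has $|\Aut\Gamma|$ isomorphisms to its complement, so the number we want is
$\sum_\pi a^*(\pi)/|K_\pi|$.
\end{proof}

The answers in (ii) and (iii) are single integers, and we do not know whether
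they can be computed in time $2^{O(n)}$.

\appendix
\section{Index of Notation}\label{app}

\begin{tabular}{ll}
$\ell(x)$ & number of prime factors of $x$, with multiplicity.\\[2pt]
$e(\lambda)$ & sum of $\ell(\lambda_i)-1$ over the parts $\lambda_i>1$.\\[2pt]
$f(\lambda)$ & number of classes of $2$-closed groups with orbit sizes
 $\lambda$.\\[2pt]
$c,\ D,\ s$ & thresholds for blocks, for dense slots and for small orbits.\\[2pt]
$F$ & free group of rank $d\le14\log n$ mapping onto $G$.\\[2pt]
$H,\ H_\Delta$ & groups induced on the blocks of all large orbits, and of
 $\Delta$.\\[2pt]
$S_\Delta$ & normal subgroup of $H_\Delta$ given by Lemma~\ref{lem-sylow}.\\[2pt]
$B_\Delta,\ U_\Delta,\ T_\Delta$ & chosen block of $\Delta$, its stabilizer in
 $F$, and coset representatives.\\[2pt]
$\rho_\Delta,\ K_\Delta$ & action of $U_\Delta$ on $B_\Delta$, and its
 image.\\[2pt]
$V,\ \wt V$ & a slot, and the $F$-module induced from it.\\[2pt]
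$\rho_V,\ K_V$ & action of $U_\Delta$ on $V$, and its image.\\[2pt]
$R(\Delta,\Delta')$ & kernel of $F$ on the blocks of $\Delta\cup\Delta'$.
\end{tabular}

\end{document}
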